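# A sharp existence theorem for baby-skyrmion branes and their fermion levels in six dimensional brane-worlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the six dimensional Einstein–baby-Skyrme system with bulk cosmological constant $\Lambda_b<0$ and potential $\mu^2(1+\phi^3)$. We prove that a smooth gravity-localizing hedgehog brane exists, for a suitable gravitational coupling, if and only if $\Lambda_b+2\mu^2>0$. This holds for every winding number $n$ and all values of the other Skyrme parameters. We then treat Yukawa-coupled fermions on the whole noncompact extra space. Their spectrum has a gap, and levels inside the gap occur in exactly $n$ grandspin sectors. In each of these sectors the spectral flow through every mass in the gap is $-1$.

## I. Introduction

A warped extra dimension can localize gravity without being compact [1]. In six dimensions the brane that does this can be a string-like defect [2]. Gregory gave a dynamical systems argument for a nonsingular global string of this kind [3]. Giovannini, Meyer and Shaposhnikov found Abelian vortex branes by numerical integration from infinity [4].

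Kodama, Kokubu and Sawado replaced the vortex by a baby skyrmion [5,6]. They found regular branes numerically, on a fine-tuning surface in the space of couplings. Inflating and non-axisymmetric versions followed [7–9], also by numerical methods. To our knowledge, neither an existence proof nor the admissible range of $\Lambda_b$ has been given for this model.

The topological charge of a defect may count fermion generations [10]. In Ref. [5] this was tested through level crossing [11], for charges one and three. The fermions were confined to a box, and the authors cautioned that some of their massive modes could be an effect of the box. Level crossing on flat baby skyrmions has also been computed [12]. On the warped vortex, Randjbar-Daemi and Shaposhnikov showed that the angular direction gives charged bulk fermions a mass gap [13].

In this article we settle the existence problem for flat hedgehog branes (Theorem 1). Integration from infinity is taken from Refs. [4,5], and two-parameter topological shooting goes back to McLeod and Serrin [14]. The main new tool is a monotone quantity whose final value measures the cone angle at the core. We also prove the level crossing rule for every $n$, with no box (Theorem 2).

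Section II constructs the branes, Sec. III treats the fermions, and Sec. IV concludes.

## II. Construction of the branes

### A. Model

The bosonic action is

$$S=\int d^6x\sqrt{-g_6}\Big[\frac{\mathcal R}{2\kappa^2}-\Lambda_b-\frac{F^2}{2}(\partial\vec\phi)^2-\frac{(\partial_M\vec\phi\times\partial_N\vec\phi)^2}{4e^2}-\mu^2(1+\phi^3)\Big],\qquad |\vec\phi|=1 .$$

We measure lengths in units of $1/eF$, and from now on $\mu^2$ stands for $\mu^2/e^2F^4$. Put

$$\alpha=\kappa^2F^2,\qquad \lambda=-\Lambda_b/e^2F^4>0,\qquad p=\sqrt{\alpha\lambda/10}.$$

The ansatz of Ref. [5] is

$$ds^2=B(y)^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2+C(y)^2d\theta^2,\qquad \vec\phi=(\sin f\cos n\theta,\ \sin f\sin n\theta,\ \cos f).$$

We integrate inwards. A prime is $d/dy$, and a dot is $d/dx$ with $x=\mathrm{const}-y$. Define

$$g=\pi-f,\quad q=f',\quad \rho=\frac Cn,\quad s=\frac{\sin g}{\rho},\quad \omega=sq,\quad h=-\frac{B'}B,\quad a=\frac{C'}C-\frac{B'}B,$$

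and $V=\mu^2(1-\cos g)$. The Einstein and Skyrme equations are equivalent to

$$\begin{aligned}
&\dot g=q,\qquad \dot\rho=(h-a)\rho,\\
&\dot h=-ha+\tfrac\alpha4(s^2-q^2),\qquad \dot a=a(a-5h)+\alpha(s^2+\omega^2),\\
&(1+s^2)\dot q=(a-5h)q-s^2q(a+3h)+(1-q^2)\frac{s\cos g}{\rho}+\mu^2\sin g,
\end{aligned}\tag{1}$$

together with the constraint

$$-4h\varepsilon=\alpha Y,\qquad \varepsilon:=a-\tfrac52h,\qquad Y:=\lambda-V+\tfrac12(q^2-s^2+\omega^2).\tag{2}$$

The quantity $4h\varepsilon+\alpha Y$ is a first integral of (1). Note that $n$ has dropped out of the equations.

Put $R=\rho/B$, so that $\dot R=-aR$, and

$$J=B^4\rho a,\qquad P=B^4\rho h,\qquad \Pi=B^4\rho(1+s^2)q .$$

Direct differentiation gives

$$\dot J=\alpha B^4\rho(s^2+\omega^2),\qquad \dot P=\tfrac\alpha4B^4\rho\,[2(\lambda-V)+\omega^2],\tag{3}$$

$$\dot\Pi=B^4\rho\,[(s^2+\omega^2)\cot g+\mu^2\sin g],\tag{4}$$

$$(R\varepsilon)^{\displaystyle\cdot}=\tfrac\alpha8R\,(3s^2+5q^2+8\omega^2),\qquad (h/R)^{\displaystyle\cdot}=\frac{\alpha(s^2-q^2)}{4R},\tag{5}$$

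$$\dot\varepsilon=\varepsilon^2+\tfrac\alpha{16}\,[10(V-\lambda)+5q^2+11s^2+11\omega^2],\tag{6}$$

$$\dot Y=-(5h-a)q^2+(h-a)s^2-4h\omega^2,\qquad (4h-a)^{\displaystyle\cdot}=a(h-a)-\alpha(q^2+\omega^2).\tag{7}$$

Equations (3) are the local form of the sum rules of Refs. [4,5].

Near the core we use $d\tau=dx/\rho$, $N=\rho a$, $M=\rho h$ and $k=q/s$. In these variables

$$\begin{aligned}
&\rho_\tau=(M-N)\rho,\qquad f_\tau=-k\sin f,\qquad s_\tau=s(N-M-k\cos f),\\
&(1+s^2)k_\tau=(k^2-1)\cos f-4Mk+\mu^2\rho^2+2s^2k(k\cos f-N-M).
\end{aligned}\tag{8}$$

### B. Boundary conditions

A *brane* of winding number $n$ is a solution on $0<y<\infty$ with the following properties.

1. The metric and $\vec\phi$ extend smoothly to $y=0$, with $B(0)=1$, $C(0)=0$, $C'(0)=1$ and $f(0)=0$.
2. As $y\to\infty$ we have $(f,q,s,h,a)\to(\pi,0,0,p,0)$, and $e^{py}B$ and $e^{py}C$ have positive limits.

A brane has topological charge $n$ and bounded curvature. Its four dimensional Planck mass, $M_{pl}^2\propto\int B^2C\,dy$, is finite.

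**Theorem 1.** *Let $\lambda,\mu>0$ and let $n\ge1$ be an integer. A brane of winding number $n$ exists for some $\alpha>0$ if and only if*

$$\delta:=2\mu^2-\lambda>0 .$$

*In that case the brane can be chosen real analytic, with $f'>0$ for $y>0$, with $\pi-f=O(\exp(-ce^{py}))$ for some $c>0$, and with*

$$\alpha\le\max\Big\{\frac{8\lambda}{5T^2},\ \frac{2\mu^2}{n\delta}\Big\},\qquad T=\int_{\lambda<V<\lambda+\delta/2}\sqrt{2(V-\lambda)}\;dg ,\tag{9}$$

*where the integral is over $g\in(0,\pi)$.*

The decay is faster than the exponential law stated in Ref. [5], whose linearization omits the growing term $n^2/C^2$. That paper writes the coefficient of the potential both as $\tilde\mu$ and as $\tilde\mu^2$. If the quoted values of $\tilde\mu$ are read as this coefficient, its two examples satisfy $\delta>0$.

Necessity is immediate. On a brane $P$ vanishes at both ends. If $\lambda\ge2\mu^2$, then (3) gives $\dot P\ge0$, with strict inequality near infinity, which is impossible.

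From now on $\delta>0$. The letters $K$ and $c$ denote large and small positive constants.

### C. Solutions starting at infinity

A *horn solution* is a solution of (1) and (2) such that, as $x\to-\infty$, we have $g,q>0$, $q/g\to\infty$ and $(\rho,s,q,h,a)\to(0,0,0,p,0)$. Then $J,P,\Pi\to0$, and (3) gives $a>0$. We follow such a solution as long as $q>0$ and $g<\pi$.

**Lemma 1.** *On any compact interval of $\alpha>0$ there is a continuous family of horn solutions labelled by $(\xi,\alpha)$, $\xi\in\mathbb R$. They satisfy condition 2 and the decay estimate of Theorem 1.*

*Proof.* Use $t=-\tau$, $u_\pm=s\pm q$ and $X=(u_+,u_-,h-p,a)$. With $\cos g=\sqrt{1-\rho^2s^2}$, system (1) becomes

$$(1/\rho)_t=h-a,\qquad (u_\pm)_t=\mp u_\pm+F_\pm,\qquad h_t=F_h,\qquad a_t=F_a .$$

Each $F$ vanishes at $X=0$. Its $X$-derivatives are $O(\rho+|X|)$, and its derivative in $1/\rho$ is $O(\rho^2|X|)$. Also $F_\pm=0$ when $u_+=u_-=0$. For $t\ge0$ consider

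$$u_+=u_0e^{-t}+\int_0^te^{t'-t}F_+\,dt',\qquad u_-=-\int_t^\infty e^{t-t'}F_-\,dt',$$

$$h-p=-\int_t^\infty F_h\,dt',\qquad a=-\int_t^\infty F_a\,dt',$$

with $1/\rho=L+pt-\int_t^\infty(h-p-a)\,dt'$.

Fix a small $\nu>0$. For $L\ge1/\nu$ and $0\le u_0\le\nu$, these equations define a uniform contraction of the ball $\sup e^{t/2}|X|\le2\nu$. The fixed point is continuous in $(L,u_0,\alpha)$ and vanishes for $u_0=0$. The constraint (2) holds because it holds in the limit $t\to\infty$.

Let $u_0>0$. The cone $|u_-|\ge|u_+|/2$ is invariant as $t$ increases, and $|u_-|$ grows in it. A decaying solution therefore has $|u_-|<u_+/2$. Hence $s,q>0$ and $1/3<q/s<3$, so $q/g\to\infty$.

Finally, $dy=\rho\,dt$ and $(\ln B)_t=-\rho h$ show that $te^{-py}$, $tB$ and $tC$ have positive limits. Take $(L,u_0)=(1/\nu,\nu e^\xi)$ for $\xi\le0$ and $(L,u_0)=(e^\xi/\nu,\nu)$ for $\xi\ge0$. ∎

By (5), $R\varepsilon$ is strictly increasing. A horn solution therefore has an initial *phase I*, where $\varepsilon\le0$ and hence $h>0$. This may be followed by *phase II*, where $\varepsilon>0$.

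**Lemma 2.** *Horn solutions have the following properties.*

*(i) Wherever $h\ge0$, we have $q\le q_0:=\max(1,2\mu)$. Everywhere,*

$$\varepsilon\ge-\tfrac52p,\qquad h\le4p+\tfrac23\varepsilon,\qquad a\le10p+\tfrac83\varepsilon .$$

*(ii) In phase I, $q\ge cg$, with $c$ uniform for bounded $\alpha$. Phase I ends at a finite $x$, with $\varepsilon=0$ or $g=\pi$.*

*(iii) As long as $V\le\lambda$, we have $h>0$. In phase II, $\dot\varepsilon\ge\varepsilon^2$ and $\dot\rho\le-\frac35N$.*

*(iv) If $q$ has a first zero at a point with $g<\pi$, it changes sign there.*

*Proof.* (i) Suppose $Y\ge\lambda$ at a point of phase I. Then $q^2+\omega^2>s^2$, and (7) gives $\dot Y\le h(s^2-q^2-\omega^2)<0$. This is incompatible with $Y(-\infty)=\lambda$, so $Y<\lambda$ in phase I. In phase II, $h\ge0$ gives $Y\le0$. In both cases $q^2(1+s^2)\le s^2+4\mu^2$, whence $q\le q_0$.

By (6), $\dot\varepsilon\ge\varepsilon^2-\frac{25}4p^2$. Since $\varepsilon(-\infty)=-\frac52p$, this gives the lower bound on $\varepsilon$.

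If $h>a$, we are in phase I and $6h^2<\alpha Y<\alpha\lambda$, so $4h-a<6p$. If $h\le a$, then $4h-a$ decreases, by (7). Thus $4h-a\le6p$ everywhere, which gives the last two bounds.

(ii) Consider a first point where $q=cg$, with $c$ so small that $q^2\le\min(\delta,\frac12)$. The inequality $Y\ge0$ reads

$$(1-q^2)s^2\le q^2+2(\lambda-V).$$

So $s$ is bounded and $V\le\lambda+\delta/2$. The latter gives $\sin g\ge c_1g$.

Let $\mathcal F=(1-q^2)s^2\cot g+\mu^2\sin g$. If $\cos g\ge0$, then $\mathcal F\ge\mu^2\sin g$. If $\chi=-\cos g>0$, then

$$\mathcal F\sin g\ge\mu^2(1-\chi^2)-\chi\,[q^2+2(\lambda-V)]\ge\mu^2(1-\chi)^2+\chi\delta .$$

In both cases $\mathcal F\ge c_2g$. Since $h$ and $a$ are bounded, (1) gives $\dot q\ge c_3g-Kcg$, where $c_3$ and $K$ do not depend on $c$. For small $c$ this exceeds $c\dot g=c^2g$, a contradiction.

So $g$ grows at least exponentially in phase I. No blow-up occurs meanwhile, because $q$, $h$ and $a$ are bounded.

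(iii) The first claim follows from (3). In phase II with $h\ge0$, (5) gives $\dot\varepsilon\ge a\varepsilon\ge\varepsilon^2$. If $h<0$, then $V>\lambda$, and (6) gives the same bound. Finally, $h<\frac25a$ gives $\dot\rho\le-\frac35N$.

(iv) Suppose $q=\dot q=0$. Then $\chi=-\cos g=\mu^2\rho^2$, and

$$Y=\lambda-\mu^2\Big(1+\frac\chi2+\frac1{2\chi}\Big)\le-\delta<0 .$$

By (2) and $a>0$, both $h$ and $\varepsilon$ are positive, so $a>h$. Differentiating (1) gives $(1+s^2)\ddot q=2(a-h)\sin g\cos g/\rho^2<0$. This is impossible at a first zero. ∎

We also need a consequence of (4). Suppose $f(x_3)=f_3\le\pi/4$. For $x\ge x_3$,

$$\Pi\le\bar\Pi:=\Pi(x_3)+\mu^2\!\int_{x_3}^x\!B^4\rho\sin f\,dx',\qquad \int_{x_3}^x\!B^4\rho\,(s^2+q^2+\omega^2)\,dx'\le3f_3\bar\Pi .\tag{10}$$

Indeed, $\Pi\ge0$ bounds the integral of $B^4\rho(s^2+\omega^2)$ by $\bar\Pi\tan f_3$, and $B^4\rho q^2\le\Pi\dot g$.

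### D. The core

Define $\mathcal G=0$ in phase I, and in phase II

$$\mathcal G=\rho\,a^{1/5}\varepsilon^{4/5},\qquad\text{that is,}\qquad \mathcal G^5=J\,(R\varepsilon)^4 .$$

This function is continuous, and in phase II it is strictly increasing. More precisely, put $v=\varepsilon/a$. Equations (3) and (5) give

$$\dot{\mathcal G}\ge\frac{\alpha\rho}5\Big[\big(v^{4/5}+\tfrac32v^{-1/5}\big)s^2+\tfrac52v^{-1/5}q^2\Big]\ge\alpha\rho sq=\alpha\,\dot g\sin g ,\tag{11}$$

where we used $v^{3/5}+\frac32v^{-2/5}\ge\frac52$. This is a local bound of Bogomolny type.

**Lemma 3.** *Suppose a horn solution has $q>0$, $g<\pi$ and $\mathcal G$ bounded on its maximal interval of existence $(-\infty,x_*)$.*

*(i) Then $x_*<\infty$. As $x\to x_*$, $B$ has a positive limit, $\rho,f,M\to0$, and $N$ and $\mathcal G$ have a common limit $N_*>0$.*

*(ii) If $N_*\le1/n$, then (9) holds.*

*(iii) Given $N'>N_*$, all sufficiently close members of the family have $\mathcal G<N'$ as long as $q>0$ and $g\le\pi$.*

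*Proof.* (i) By Lemma 2 the solution enters phase II, where $x_*-x\le1/\varepsilon$. The positive increasing functions $J$ and $R\varepsilon$ have finite limits, since $J(R\varepsilon)^4$ is bounded. By (5), $R(s^2+q^2+\omega^2)$ is integrable near $x_*$. As $R$ decreases, $R|Y|$ is integrable too. So is

$$h=-\frac{\alpha RY}{4R\varepsilon}.\tag{12}$$

Thus $B$ has a positive limit. Consequently $N=J/B^4$, $\rho\varepsilon$ and $M=\frac25(N-\rho\varepsilon)$ converge.

The function $\rho$ decreases. If its limit were positive, then $s$, $h$ and $a$ would be bounded, and so would $q$ by (2). The solution would then extend beyond $x_*$. Hence $\rho\to0$, and $\rho\le K(x_*-x)$ because $\dot\rho=M-N$.

Integrability of $h=M/\rho$ now forces $M\to0$. Integrability of $\rho s^2=\sin^2g/\rho$ forces $g\to\pi$.

(ii) Let $g_2$ be the value of $g$ at the end of phase I. Where $V>\lambda$, (6) gives $\dot\varepsilon\ge\frac58\alpha\sqrt{2(V-\lambda)}\,\dot g$. In phase I, $\varepsilon$ lies between $-\frac52p$ and $0$. So if $V(g_2)\ge\lambda+\delta/2$, then $\alpha T\le4p$, which is the first alternative in (9). Otherwise (11) gives

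$$1/n\ge N_*\ge\alpha(1+\cos g_2)\ge\alpha\delta/2\mu^2 .$$

(iii) Choose $x_3$ close to $x_*$, and normalize $B(x_3)=1$. As $x_3\to x_*$, the values of $\rho$, $f$ and $1/\varepsilon$ at $x_3$ tend to zero. The values of $J$ and $R\varepsilon$ tend to $N_*$, and that of $\Pi$ stays bounded, by (10). A nearby solution has almost the same data at $x_3$.

Beyond $x_3$, the nearby solution has decreasing $\rho$ and lasts at most $1/\varepsilon(x_3)$. As long as $\frac12\le B\le2$, (10) therefore makes

$$I=\int_{x_3}^x\rho\,(1+s^2+q^2+\omega^2)\,dx'$$

as small as we wish. By (3), (5) and (12), the changes of $J$, $R\varepsilon$ and $\ln B$ are $O(I)$. So $B$ stays in the stated range, and $\mathcal G<N'$. ∎

Since $C'\to nN_*$, the core has no conical defect exactly when $N_*=1/n$.

**Lemma 4.** *If $N_*=1/n$, the solution in Lemma 3 is real analytic at the core, with $y=x_*-x$.*

*Proof.* We use (8), in which $\tau\to\infty$ as $x\to x_*$. Fix a small $\beta>0$.

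If $k\ge1+\beta$ at a late time, then $k_\tau\ge ck^2$ from then on, and $k$ blows up at finite $\tau$. If $k\le1/n-\beta$ at a late time, then $k_\tau\le-ck$ from then on, and $f$ cannot tend to zero. Hence

$$1/n\le\liminf k\le\limsup k\le1 .$$

It follows that $s,q=O(e^{\beta\tau})$ for every $\beta>0$, while $\rho=e^{-\tau/n+o(\tau)}$. By (3) and $P\to0$, the quantities $M$, $N-1/n$, $\rho$ and $f$ are $O(e^{-\gamma\tau})$ for some $\gamma>0$. Therefore

$$k_\tau=\frac{k^2-1+2s^2k(k-1/n)}{1+s^2}+O(e^{-\gamma\tau}),\qquad \frac{s_\tau}s=\frac1n-k+O(e^{-\gamma\tau}).$$

For $n=1$, the fraction equals $k-1$ times a factor that is eventually at least one. As $k$ is bounded, $k-1$ decays exponentially.

For $n\ge2$, at late times $k\le1/n$ implies $k_\tau<0$, because $s$ grows subexponentially. This would contradict $\liminf k\ge1/n$. So eventually $k>1/n$, and $s$ is bounded. The same argument now applies to $k\le1/n+c$ for small $c$. Hence $s$ decays exponentially, and $k_\tau=k^2-1$ up to an exponentially small error. Again $k-1$ decays exponentially.

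Put $r=e^{-\tau/n}$, $\zeta=r^2$ and $U=(M,N,k,\rho/r,f/r^n)$. We have shown that $U=U_0+O(\zeta^{\gamma'})$ with $\gamma'>0$, and that the last two entries of $U_0$ are positive. Combine (8) with

$$M_\tau=-4M^2+\tfrac\alpha4\rho^2[2(\lambda-V)+\omega^2],\qquad N_\tau=-4MN+\alpha\rho^2(s^2+\omega^2).$$

The result is a system $\zeta U_\zeta=\mathcal H(U,\zeta)$ with $\mathcal H$ analytic and $\mathcal H(U_0,0)=0$. The matrix $\partial_U\mathcal H(U_0,0)$ is triangular, with diagonal $(0,0,-n,0,0)$.

The Briot–Bouquet theorem [15] states that such a system has an analytic solution with $U(0)=U_0$ whenever no eigenvalue is a positive integer. Let $Z$ be the difference between that solution and ours. Since no eigenvalue is positive, in a suitable norm $\zeta^{-\gamma''}|Z|$ is nonincreasing for small $\zeta$, where $0<\gamma''<\min(\gamma',1)$. It tends to zero as $\zeta\to0$, so $Z=0$.

Thus $C/r$ and $f/r^n$ are analytic in $r^2$. So is $B$, because $(\ln B)_\tau=M$. The formulas

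$$dy^2+C^2d\theta^2=(C/r)^2(dr^2+r^2d\theta^2),\qquad \phi^1+i\phi^2=r^{-n}\sin f\,(re^{i\theta})^n$$

then show analyticity in Cartesian coordinates. ∎

### E. Tuning of the gravitational coupling

It remains to reach $N_*=1/n$. We first examine the edges of the parameter region.

**Lemma 5.** *For all sufficiently small $\alpha$, any horn solution that reaches $g=\pi$ with $q>0$ has $\mathcal G<1/n$ there.*

*Proof.* Put $\eta=1/(10n)$. In this proof, constants depend only on $\lambda,\mu,n$, and $o(1)$ refers to $\alpha\to0$. We may assume that phase II begins at a point $x_2$ with $g<\pi$. Write $\rho_2=\rho(x_2)$.

*Step 1: $\rho_2$ is small.* In phase I, Lemma 2 gives $g\le\pi e^{-c(x_2-x)}$ and $\rho\ge\rho_2e^{-4p(x_2-x)}$. For small $\alpha$ this yields $\int s^2dx\le K/\rho_2^2$. Also $\int q^2dx\le\pi q_0$. By (5), $\dot\varepsilon\le K\alpha(s^2+q^2)$ in phase I. Therefore

$$\tfrac52p\le K\alpha(1+\rho_2^{-2}).$$

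So $\rho\le\rho_2\le K\alpha^{1/4}$ throughout phase II.

*Step 2: the interval where $h\ge0$.* Let $x_h$ be the first zero of $h$, or the point $g=\pi$ if there is no earlier zero. At a first zero, $\dot h\le0$ gives $s\le q\le q_0$, and $V>\lambda$. Since $\rho$ is small, in either case $f\le2q_0\rho$ at $x_h$.

For $x_2<x\le x_h$ we have $q\le q_0$ and $x_h-x\le1/\varepsilon$. Hence $f\le2q_0\rho+q_0/\varepsilon$, and

$$s\le q_0\Big(2+\frac1{\rho\varepsilon}\Big).$$

Lemma 2(i) gives $N\le o(1)+\frac83\rho\varepsilon$. So $N(x_2)<\eta$, and $s\le K$ wherever $N\ge\eta$. At such points

$$\dot N=-4hN+\alpha\rho(s^2+\omega^2)\le K\alpha .$$

These points have total length at most $5\rho_2/3\eta$, because $\dot\rho\le-\frac35N$. Thus $\mathcal G\le N\le2\eta$ up to $x_h$.

*Step 3: after a zero of $h$.* Normalize $B(x_h)=1$. We claim that the conditions

$$h\le0,\qquad k\ge1,\qquad s\le q_0,\qquad N\le3\eta$$

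persist until $g=\pi$. They hold at $x_h$.

While they hold, (2) and $V>\lambda$ give $|h|\le K\sqrt\alpha\,q$, so $B=1+o(1)$. Also $\rho\sin f=\rho^2s\le\rho_2^2\dot g$, so (10) gives $\Pi\le K\rho_2$ and $J-J(x_h)=o(1)$. Hence $N\le2\eta+o(1)$, and $|M|\le K\sqrt\alpha\,\rho q=o(1)$.

Now (8) shows that $s_\tau<0$, and that $k_\tau>0$ whenever $k=1$. So $k>1$ after $x_h$, and the second equation in (5) gives $h<0$. All four conditions are thus strict after $x_h$, which proves the claim.

At the end, $\mathcal G\le\rho\varepsilon=N+\frac52|M|<4\eta<1/n$. ∎

**Lemma 6.** *In the family of Lemma 1, the following hold uniformly in $\alpha$. For large negative $\xi$, the solution reaches $g=\pi$ with $q>0$. For large positive $\xi$, it ends with $g\le\pi/4$.*

*Proof.* Fix $g_1\in(0,\pi/4]$ with $V(g_1)\le\lambda/2$. While $g\le g_1$ we have $q>0$ by (4), and $h>0$ and $q\le q_0$ by Lemma 2.

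*The limit $\xi\to-\infty$.* On compact intervals the solution tends to the vacuum $h=p$, $a=q=g=0$, $\rho\propto e^{px}$. So for any large $\bar\rho$ it passes through a point with $g<g_1$, $\rho\ge\bar\rho$ and $a<h/\bar\rho$.

By (3), $\dot J/\dot P\le K/\rho^2$ while $g\le g_1$. The inequalities $\rho\ge\bar\rho$ and $a<h/\bar\rho$ therefore persist, and the solution reaches $g_1$ in phase I. By Lemma 2, the states at $g=g_1$ lie in a compact set with $q\ge cg_1$. They accumulate only at $1/\rho=a=0$.

System (1) is regular in the variable $1/\rho$. At $1/\rho=a=0$ it reduces to

$$\dot q=-5hq+\mu^2\sin g,\qquad 10h^2=\alpha(\lambda-V+\tfrac12q^2).$$

Here $q^2\ge\delta$ when $V\ge\lambda+\delta/2$. In the remaining range of $g\ge g_1$, we have $\dot q>0$ when $q$ is small. Hence $q$ is bounded below, and $dq/dg\le K(1+q)$. Every limiting solution thus reaches $g=\pi$ with $q>0$. By continuous dependence, so do nearby solutions.

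*The limit $\xi\to+\infty$.* At $t=0$ we have $\rho\to0$, while $s,q\in[\nu/4,3\nu/4]$. In the time $\tau$, the system is regular at $\rho=0$, where

$$s_\tau=q,\qquad (1+s^2)q_\tau=s(1-q^2).$$

Along this flow $s\to\infty$. So, given any $s_*$, the solution with large $\xi$ reaches $s=s_*$ with $g<g_1/2$.

From there on $\dot s/s\ge a-h\ge-4p$ while $g\le g_1$. Over a further length $\ell=\min(1/4p,\,g_1/2q_0)$ we therefore have $g\le g_1$ and $s\ge s_*/3$. Then (6) gives

$$\dot\varepsilon\ge\varepsilon^2+\tfrac\alpha{16}(s_*^2-10\lambda).$$

For large $s_*$, no solution of this inequality exists over a length $\ell$. ∎

**Proof of Theorem 1.** Choose $\alpha_1$ larger than the bound (9), and $\alpha_0<\alpha_1$ so small that Lemma 5 applies. Take the family of Lemma 1 on the rectangle $|\xi|\le\xi_1$, $\alpha_0\le\alpha\le\alpha_1$, with $\xi_1$ so large that Lemma 6 applies at $\xi=\pm\xi_1$. Define three disjoint subsets:

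- $\mathsf O$: the solution reaches $g=\pi$ with $q>0$, and $\mathcal G<1/n$ there.
- $\mathsf E$: the solution reaches $g=\pi$ with $q>0$, and $\mathcal G=1/n$ there.
- $\mathsf Z$: the solution has $q>0$, $g<\pi$ and $\mathcal G<1/n$ on its whole maximal interval.

The set $\mathsf O$ is open. A solution on $\partial\mathsf O$ has $q\ge0$ and $\mathcal G\le1/n$ until $g$ reaches $\pi$. By Lemma 2(iv) it has $q>0$ before that point. It cannot arrive at $g=\pi$ with $q=0$, by uniqueness. Since $\mathcal G$ is strictly increasing in phase II, we obtain $\partial\mathsf O\subset\mathsf Z\cup\mathsf E$.

By Lemmas 3 and 6, $\mathsf Z$ misses the left, top and right sides of the rectangle. By Lemma 5, $\mathsf E$ misses the bottom side. The bottom left corner lies in $\mathsf O$, and the bottom right corner does not.

Suppose that $N_*<1/n$ everywhere on $\mathsf Z$. By Lemma 3(iii), each point of $\mathsf Z$ then has a neighbourhood missing $\mathsf E$. By continuous dependence, each point of $\mathsf E$ has a neighbourhood missing $\mathsf Z$. So $\mathsf Z\cap\partial\mathsf O$ and $\mathsf E\cap\partial\mathsf O$ are disjoint compact sets.

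Choose a continuous real function $\vartheta$ on the rectangle which equals $0$ on $\mathsf Z\cap\partial\mathsf O$, and equals $\pi$ on $\mathsf E\cap\partial\mathsf O$ and on the left, top and right sides. Put

$$\Theta=e^{i\vartheta}\ \text{ on }\mathsf O,\qquad \Theta=e^{-i\vartheta}\ \text{ off }\mathsf O .$$

Then $\Theta$ is a continuous map from the rectangle to the circle, equal to $-1$ on three sides. On the bottom side its argument $\pm\vartheta$ is continuous and runs from $\pi$ to $-\pi$. The boundary of the rectangle therefore has nonzero winding number, which is impossible.

So some point of $\mathsf Z$ has $N_*=1/n$. After rescaling $B$, Lemmas 1, 3 and 4 show that it is a brane with all the stated properties. ∎

## III. Fermions

### A. Radial problem

We add the isodoublet of Ref. [5], with Lagrangian $\bar\Psi(i\Gamma^AD_A-m\,\vec\tau\cdot\vec\phi)\Psi$ and dimensionless Yukawa coupling $m\ge0$. The background is any brane. Put

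$$z=\int_0^y\frac{dy'}B,\qquad A=\frac CB,\qquad \Phi=\tau_3\cos f+\tau_1\sin f .$$

By (3) we have $a\ge0$. So $A$ increases with $z$, from $0$ to a finite limit $A_\infty$.

The kinetic term gives the extra dimensional spinor $U$ the norm $\int B^3C|U|^2dy\,d\theta$. Writing $U=B^{-2}C^{-1/2}\psi$ turns this into $\int|\psi|^2dz\,d\theta$.

In the polar frame, regular spinors are antiperiodic in $\theta$. At fixed grandspin $K_3$, the two isospin components vary as $e^{ij\theta}$, where $j=K_3-n\tau_3/2$ has half-odd-integer eigenvalues. The four dimensional masses $|w|$ are obtained from $H\psi=w\psi$, with

$$H(m)=-i\sigma_2\partial_z-\sigma_1\frac jA+mB\,\sigma_3\Phi\qquad\text{on }L^2\big((0,\infty),\mathbb C^4\big).\tag{13}$$

The operator $H(0)$ is a sector of the Dirac operator on the smooth complete surface $dz^2+A^2d\theta^2$. It is self-adjoint, and smooth spinors of compact support in $(0,\infty)$ form a core. Bounded potentials that vanish at infinity are relatively compact, and the Yukawa term is of this kind because $B\to0$.

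Hence, for every $m$, the essential spectrum in the sector $K_3$ is

$$|w|\ge w_{K_3}:=\frac{\big||K_3|-n/2\big|}{A_\infty}.$$

That of the full operator is $|w|\ge1/(2A_\infty)$. This is the gap mechanism of Ref. [13]. Eigenvalues inside the gap are normalizable bound states.

### B. Level crossing

Spectral flow is the net number of eigenvalues that cross a level upwards. For norm-continuous paths of self-adjoint Fredholm operators it is additive, and invariant under homotopies with fixed or invertible endpoints [16]. We apply this to bounded transforms of our operators. Put

$$m_0=\tfrac12\sup(|f'|+|s|),\qquad m_1=\sup(|h|+|f'|+|s|).$$

**Theorem 2.** *On any brane of winding number $n$ the following hold.*

*(i) If $|K_3|>n/2$, there is no spectrum in $(-w_{K_3},w_{K_3})$, for any $m$.*

*(ii) In the $n$ remaining sectors, $K_3=-\frac{n-1}2,\dots,\frac{n-1}2$, this gap is empty for $m=0$ and for $m\ge m_1$. As $m$ goes from $0$ to $m_1$, the spectral flow through each $w$ in the gap is $-1$. In particular, each such $w$ is the eigenvalue of a bound state for some $m$.*

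*(iii) Zero modes occur only for $0<m\le m_0$.*

*Proof.* The matrix $\sigma_1$ anticommutes with the first and last terms of (13). Therefore

$$\mathrm{Re}\langle\sigma_1\psi,H\psi\rangle=-\langle\psi,(j/A)\psi\rangle .$$

If $|K_3|>n/2$, the matrix $j$ is definite. Since $A\le A_\infty$, we get $\|H\psi\|\ge w_{K_3}\|\psi\|$, which proves (i). At $m=0$ the isospin components decouple, so the same bound holds in every sector.

Next,

$$\{H(0),B\sigma_3\Phi\}=\sigma_1\partial_z(B\Phi)-\frac BA\,\sigma_1\sigma_3[j,\Phi],$$

and this matrix has norm at most $B^2(|h|+|f'|+|s|)$. It follows that

$$\|H(m)\psi\|^2\ge\|H(0)\psi\|^2+m(m-m_1)\|B\psi\|^2 .$$

So the gap is also empty for $m\ge m_1$. By homotopy invariance the flow is the same through every level of the gap, and it suffices to compute it at $w=0$.

Conjugation by $e^{-if\tau_2/2}$ turns $H(m)$ into $H(1,m)$, where

$$H(t,m)=D+t\Delta+mB\Gamma,\qquad \Gamma=\sigma_3\tau_3,$$

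$$D=-i\sigma_2\partial_z-\frac{\sigma_1}A\Big(K_3-\frac n2\tau_3\cos f\Big),\qquad \Delta=-\frac B2\big(f'\sigma_2\tau_2+s\,\sigma_1\tau_1\big).$$

The potential $\Delta$ is bounded and vanishes at infinity. So all $H(t,m)$ with $0\le t\le1$ are Fredholm on a common domain. Since $\Gamma$ anticommutes with $D$,

$$\mathrm{Re}\langle\Gamma\psi,H(t,m)\psi\rangle\ge(m-tm_0)\langle\psi,B\psi\rangle .\tag{14}$$

Thus $H(t,m)$ is invertible for $m>tm_0$. Taking $t=1$ proves (iii).

Now let $|K_3|<n/2$. The equation $D\psi=0$ separates, with solutions

$$\exp\Big[\sigma_3\int\Big(K_3-\frac n2\tau_3\cos f\Big)\frac{dz}A\Big]$$

on the joint eigenspaces of $\sigma_3$ and $\tau_3$. The function $\cos f$ goes from $1$ to $-1$. So exactly two of these solutions are square integrable, namely those with $\Gamma=-1$.

Deform the path $t=1$, $0\le m\le m_1$ into three segments, counting a zero eigenvalue as nonnegative.

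1. At $m=0$, let $t$ go from $1$ to $0$. These operators anticommute with $\sigma_3$, so their spectra are symmetric. The flow is then half the change in the dimension of the kernel, which gives $+1$.
2. At $t=0$, let $m$ go from $0$ to $m_1$. The perturbation $B\Gamma$ is negative definite on $\ker D$, so both zero eigenvalues become negative. By (14) there is no later crossing. The flow is $-2$.
3. At $m=m_1>m_0$, let $t$ go from $0$ to $1$. By (14) the flow is $0$.

The total is $-1$. ∎

Summing over sectors, the spectral flow through any level $|w|<1/(2A_\infty)$ is $-n$.

## IV. Conclusion

Smooth gravity-localizing baby-skyrmion branes exist for every winding number, exactly in the range $-2\mu^2<\Lambda_b<0$. The condition says that the total vacuum energy is negative in the bulk and positive at the core. Within this range, tuning the gravitational coupling alone is enough.

On these backgrounds massive localized fermions exist without a box. They occur in exactly $n$ grandspin sectors, and each of these sectors contributes one net level crossing. This proves, for all $n$, the relation between level crossing and topological charge that Ref. [5] observed for $n=1$ and $n=3$.

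We have not shown that the tuned coupling is unique or that the branes are stable, and we have not constructed profiles that cover more than $0\le f\le\pi$. Theorem 2 counts net crossings. It does not order the masses, nor does it assert that all $n$ sectors have a bound state at the same Yukawa coupling.
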